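\documentclass[twocolumn,prx,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact limits on ghost diffraction in Popper's experiment for arbitrary sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popper asked whether sending one of two entangled particles through a narrow slit makes its distant partner diffract. Photon experiments, and calculations for Gaussian states, find that the partner beam recorded in coincidence is no wider than the unconditioned beam. Here we answer the question for arbitrary two-particle states, pure or mixed, and for every slit width, with a detector that collects all transmitted particles. The answer is governed by the number $\nu=2w\,\Delta(p_A|p_B)/\hbar\ge1$, where $w$ is the width of the beam at the slit and $\Delta(p_A|p_B)$ is the inferred momentum uncertainty. We determine exactly the least $\nu$ compatible with a given pair of singles and coincidence distributions. It follows that their fidelity is at least $(3-\nu)/2$, and that the largest possible broadening is an explicit function of $\nu$ that diverges at $\nu=3$. Both bounds are optimal, and both reduce to the known null result for the Gaussian source, which has $\nu=1$. The threshold is sharp. For $\nu\le3$ the coincidence beam cannot spread indefinitely as the slit closes, whereas sources arbitrarily close to $\nu=3$ show the full inverse-width diffraction that Popper described, with no violation of causality.
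\end{abstract}
\maketitle

\section{Introduction}
In the state of Einstein, Podolsky and Rosen (EPR), the position or momentum of one particle can be learned by measuring the other~\cite{epr}. Popper proposed a test of what this knowledge does~\cite{popper}. Particle $A$ passes through a slit of width $d$, so that its partner $B$ is localized to a ``ghost'' slit of similar width. There appear to be two possible outcomes. In the first, the momentum spread of $B$ grows as $\hbar/d$, as it would behind a real slit. In the second, the spread does not grow. Bolduc \textit{et al.}~\cite{bolduc} observed the second outcome with photons from spontaneous parametric downconversion (SPDC), and derived it for a double-Gaussian state and an infinitely narrow slit.

In this article, we remove both restrictions. We find the exact trade-off between an uncertainty product of the source and the change that a slit can produce in the coincidence distribution of $B$. Quantum mechanics turns out to allow both of Popper's outcomes. The first requires the uncertainty product to exceed three times the Heisenberg minimum, and the factor three cannot be improved.

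Earlier work on the problem is mainly of two kinds. The first concerns the singles, which the no-signaling principle protects from any action on $A$~\cite{gerjuoy,ghirardi}. Ghirardi \textit{et al.}\ stressed that coincidences cannot be used to signal in any case~\cite{ghirardi}. The second treats coincidences for particular sources. Sudbery noted that the ideal EPR state already has an infinite momentum spread~\cite{sudbery}, and Collett and Loudon included the finite size of the source~\cite{collett}. Short explained the experiment of Kim and Shih~\cite{kim} in terms of conditional uncertainties~\cite{short}. For Gaussian states, Qureshi~\cite{qureshi05,qureshi12}, Bramon and Escribano~\cite{bramon}, and Richardson and Dowling~\cite{richardson} obtained coincidence spreads no larger than that of the singles. Reintjes and Bashkansky found, for a Gaussian pump, that the spread is independent of $d$ with a bucket detector, while a point detector selects a narrower pattern that scales as $1/d$~\cite{reintjes}. A larger spread has been said to be ruled out by causality~\cite{qureshi12,richardson,bolduc}, although in Qureshi's spin model conditioning does move weight to the outer outcomes~\cite{qureshi12}. We know of no earlier bound on the coincidences that holds for all sources and remains informative as the slit closes.

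\section{Theory}
We work with one transverse coordinate in the paraxial description. Let $x=x_A$ be measured from the centre of the slit, and let $p=p_B$. Any state can be purified and written as a wave function $\Phi(x,p)$ with values in an auxiliary Hilbert space, which also holds all other degrees of freedom. The joint density of $x$ and $p$ is $f=\|\Phi\|^2$.

By a slit we mean an intensity transmission $0\le T(x)\le1$ that is even and does not increase with $|x|$. This includes hard and apodized slits of any width. A bucket detector behind the slit fires with probability $\eta=\iint Tf\,dx\,dp>0$. The far-field distributions of $B$ in singles and in coincidence are
\begin{equation}
m(p)=\int f\,dx,\qquad q(p)=\frac1\eta\int Tf\,dx .
\end{equation}
We denote their averages by $\av{\cdot}_s$ and $\av{\cdot}_c$, and set $L=q/m$, so that $\av{L}_s=1$. The coincidences are a subset of the singles, and hence $L\le1/\eta$. This bound becomes empty as the slit closes.

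We characterize the source by
\begin{equation}\label{nu}
\nu=\frac{2}{\hbar}\,w\,\Delta(p_A|p_B).
\end{equation}
Here $w^2=\av{x_A^2}$, and $\Delta(p_A|p_B)^2=\inf_h\av{[p_A-h(p_B)]^2}$ is Reid's inferred variance~\cite{reid}. Both are assumed finite, and both are measured without the slit. The choice $h(p)=-p$ shows that $\Delta(p_A|p_B)$ is at most the rms total momentum. The state used in Ref.~\cite{bolduc},
\begin{equation}\label{gauss}
\Psi\propto\exp\left[-\frac{(x_A+x_B)^2}{4\sigma_p^2}-\frac{(x_A-x_B)^2}{4\sigma_q^2}\right],
\end{equation}
has $w^2=(\sigma_p^2+\sigma_q^2)/4$ and $\Delta(p_A|p_B)^2=\hbar^2/(\sigma_p^2+\sigma_q^2)$. It therefore has $\nu=1$, however strongly it is entangled.

We first reduce the problem to a harmonic oscillator. Let $u_p(x)=\sqrt{f(x,p)/m(p)}$, which is normalized for each $p$. After $\Phi$ is multiplied by $e^{-ih(p)x/\hbar}$, the operator $p_A-h(p_B)$ acts as $-i\hbar\partial_x$. Since $|\partial_x\|\Phi\||\le\|\partial_x\Phi\|$, we obtain
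\begin{equation}
\hbar^2\Big\langle\int u_p'^{\,2}dx\Big\rangle_s\le\Delta(p_A|p_B)^2 .
\end{equation}
This is a conditional form of Stam's inequality~\cite{stam,hall}. We now measure $x$ in units of $[\hbar w/\Delta(p_A|p_B)]^{1/2}$. The position and momentum terms then each contribute at most $\nu/2$ to
\begin{equation}\label{budget}
\av{Q[u_p]}_s\le\nu,\qquad Q[u]=\int(u'^{\,2}+x^2u^2)\,dx .
\end{equation}
The two lowest levels of the oscillator $Q$ are 1 and 3. In particular, $\nu\ge1$.

A narrow slit samples $u_p(0)^2$. We therefore introduce the least energy at which a given density can be placed at the origin,
\begin{equation}
e(a)=\min\Big\{Q[u]:\ \int u^2dx=1,\ u(0)^2=a\Big\}.
\end{equation}
In Appendix~A we show that $e$ is given parametrically, for $E<3$, by
\begin{gather}
a=\frac1{g'(E)},\qquad e=E-\frac{g(E)}{g'(E)},\label{param}\\
g(E)=-4\,\frac{\Gamma\big((3-E)/4\big)}{\Gamma\big((1-E)/4\big)} .\label{g}
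\end{gather}
The function $e$ is convex. It falls from $e(0)=3$ to its minimum $e(a_*)=1$ at $a_*=\pi^{-1/2}$, and then grows as $a^2$.

The key step is that the same function controls slits of finite width. In Appendix~B we prove that, for every slit and every normalized $u$,
\begin{equation}\label{slit}
Q[u]\ \ge\ e\!\left(\frac{\int Tu^2\,dx}{\int Te^{-x^2}dx}\right).
\end{equation}
For $u=u_p$ the numerator is $\eta L(p)$. The argument of $e$ is thus $bL(p)$, with $b=\eta/\int Te^{-x^2}dx$ independent of $p$. Averaging over $p$ and using Eq.~(\ref{budget}) gives our main result: \emph{for every source and every slit,}
\begin{equation}\label{main}
\nu\ \ge\ N(m,q)\equiv\min_{b>0}\int m(p)\,e\!\left(b\,\frac{q(p)}{m(p)}\right)dp .
\end{equation}

This relation is exact in the following sense. \emph{For any two probability densities with $\int q^2/m\,dp<\infty$, there is a pure state with singles distribution $m$ and with $\nu=N(m,q)$, whose coincidence distribution tends to $q$ in $L^1$ as a hard slit closes.} The condition on $q$ holds for every actual slit, because $L\le1/\eta$.

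To construct the state, let $b$ attain the minimum in Eq.~(\ref{main}) (see Appendix~A), and let $u_p\ge0$ be the minimizer that defines $e(bL(p))$. For any length $\lambda$, set
\begin{equation}\label{opt}
\Phi(x,p)=\sqrt{m(p)/\lambda}\;u_p(x/\lambda)\,e^{-ipx/\hbar}.
\end{equation}
The choice $h(p)=-p$ and the inequality of arithmetic and geometric means give $\nu\le\av{Q[u_p]}_s=N$. Conversely, a change of length unit only rescales $b$, so Eq.~(\ref{budget}) gives $\nu\ge N$. Finally, for any source the Cauchy--Schwarz inequality and Eq.~(\ref{budget}) imply
\begin{equation}\label{cont}
\int\Big(\sqrt{f(x,p)}-\sqrt{f(0,p)}\Big)^2dp\le\nu|x| .
\end{equation}
For the state (\ref{opt}), $f(0,p)$ is proportional to $q(p)$, and the convergence follows. The rms total momentum of this state scales as $1/\lambda$. The optimal sources can therefore have momentum correlations as tight as desired.

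\section{Results}
\emph{Similarity of the two beams.} Let $F=(\int\sqrt{mq}\,dp)^2$ be the fidelity of the two distributions, and let $D=\frac12\int|m-q|\,dp$ be their total variation distance. In Appendix~C we show that $N\ge3-2F$. The Cauchy--Schwarz inequality gives $D^2\le1-F$, and hence
\begin{equation}\label{fid}
w\,\Delta(p_A|p_B)\ \ge\ \hbar\left(\tfrac32-F\right)\ \ge\ \hbar\left(\tfrac12+D^2\right).
\end{equation}
Any change in the far field must thus be paid for by an excess over the Heisenberg minimum. For $\nu=1$ we find $q=m$ for every slit, which contains the null result of Ref.~\cite{bolduc}.

The first inequality is optimal for each $0<F\le1$. To see this, let $L=1/F$ on a set of singles probability $F$, and $L=0$ elsewhere. The fidelity is then $F$, and $b=Fa_*$ gives $N\le F+3(1-F)$. In this example $D=1-F$, so the limit $F\to0$ shows that the coefficient of $D^2$ is also optimal.

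\emph{Largest possible broadening.} For $1\le\nu<3$ we prove in Appendix~C that
\begin{equation}\label{chi}
\av{L^2}_s\le G(\nu)^2\equiv1+\max_{a>0}\frac{\nu-e(a)}{a^2}.
\end{equation}
In terms of Eq.~(\ref{g}), with $1\le E<3$, this curve is
\begin{equation}\label{Gparam}
\nu=E-\frac{g(E)}{2g'(E)},\qquad G^2=1+\frac{g(E)g'(E)}2 .
\end{equation}
Let $\bar p$ and $\Delta p_B$ be the mean and standard deviation of the singles. Since $\av{\phi}_c=\av{L\phi}_s$ for any function $\phi(p)$, the Cauchy--Schwarz inequality gives, for every slit,
\begin{align}
\av{|p-\bar p|}_c&\le G(\nu)\,\Delta p_B,\label{broad}\\
|\av{\phi}_c-\av{\phi}_s|&\le\sqrt{G(\nu)^2-1}\;\Delta_s\phi,\label{any}
\end{align}
where $\Delta_s\phi$ is the standard deviation of $\phi$ in singles. The constant in Eq.~(\ref{broad}) is the best possible: $G(\nu)$ is the supremum of $\av{|p-\bar p|}_c/\Delta p_B$ over all slits and all sources whose parameter is at most $\nu$ (Appendix~C).

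From Eq.~(\ref{g}), $g\simeq\sqrt\pi(E-1)$ near $E=1$, and $g\simeq8/[\sqrt\pi(3-E)]$ near $E=3$. It follows that
\begin{equation}
G^2-1\simeq
\begin{cases}
\pi(\nu-1), &\nu\to1,\\[3pt]
\dfrac{108}{\pi(3-\nu)^3}, &\nu\to3 .
\end{cases}
\end{equation}

The mean absolute deviation appears in Eq.~(\ref{broad}) for a reason. For every $\nu>1$, the ratio of the coincidence and singles variances can be arbitrarily large (Appendix~C). A bound on the variance needs information about the tails. For Gaussian singles, Eq.~(\ref{any}) with $\phi=(p-\bar p)^2$ gives
\begin{equation}\label{var}
\Delta(p_B|\text{slit})^2\le\Big[1+\sqrt{2(G^2-1)}\Big]\,\Delta p_B^2 .
\end{equation}

\emph{Threshold for Popper's first outcome.} We say that the coincidences escape if, as a hard slit closes, the fraction of them in every fixed momentum window tends to zero. This happens in the first outcome, where the scale of the beam grows as $\hbar/d$.

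No source with $\nu\le3$ shows escape. If $f(0,p)$ is not zero almost everywhere, Eq.~(\ref{cont}) shows that $q$ converges in $L^1$ to a normalized density. Otherwise $u_p(0)=0$ for almost every $p$, which forces $Q[u_p]\ge3$. Equation~(\ref{budget}) then requires equality, so that $u_p$ is a multiple of $|x|e^{-x^2/2}$ on each half-line. All such normalized functions have the same transmission through an even slit, and thus $q=m$.

Just above the threshold, escape does occur. Consider the pure state
\begin{gather}
\Psi=\psi(x_A)\,(2\pi\sigma^2)^{-1/4}\exp\left[-\frac{(x_B-x_A)^2}{4\sigma^2}\right],\label{ex}\\
\psi(x)=\frac{x\,e^{-x^2/4w_0^2}}{(2\pi)^{1/4}w_0^{3/2}},\qquad\sigma=\min(|x_A|,\ell).\nonumber
\end{gather}
Beam $A$ has a dark fringe at the slit, and the position correlation tightens toward that fringe. We have $w^2=3w_0^2$. The total momentum acts as $-i\hbar\,\partial/\partial x_A$ at fixed $x_B-x_A$. Applying $\sigma\partial_\sigma$ to the normalized Gaussian factor gives an orthogonal function of squared norm $1/2$. Therefore
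\begin{equation}
\frac{\av{(p_A+p_B)^2}}{\hbar^2}=\frac3{4w_0^2}+\frac12\int_{-\ell}^{\ell}\frac{\psi^2}{x^2}\,dx ,
\end{equation}
and so
\begin{equation}
\nu^2\le9+\frac{12}{\sqrt{2\pi}}\,\frac{\ell}{w_0}.
\end{equation}
This bound tends to 9 as $\ell/w_0\to0$. The singles variance $\Delta p_B^2=\hbar^2\int\psi^2/(4\sigma^2)\,dx$ is finite, because $\psi^2/\sigma^2$ is bounded at the origin. Thus the state has finite kinetic energy, unlike the ideal EPR state.

Now take a hard slit with $d\le2\ell$. For each transmitted $x$, particle $B$ is in a Gaussian state centred at $x$, with position variance $x^2$ and momentum variance $\hbar^2/4x^2$. As $d\to0$, the transmitted positions have density $12x^2/d^3$. Their moments are $\av{x^2}=3d^2/20$ and $\av{x^{-2}}=12/d^2$, and we obtain
\begin{equation}\label{popper}
\Delta(x_B|\text{slit})\simeq\sqrt{\frac3{10}}\;d,\qquad\Delta(p_B|\text{slit})\simeq\frac{\sqrt3\,\hbar}{d}.
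\end{equation}
The growth is not confined to the tails. Each of the Gaussian momentum densities is at most $d/(\sqrt{2\pi}\hbar)$, so the fraction of coincidences with $|p|\le p_0$ is at most $\sqrt{2/\pi}\,p_0d/\hbar$. A single fixed source therefore gives a ghost slit that shrinks with the real slit, and a far field that spreads as $\hbar/d$.

\emph{Downconverted photons.} Suppose that the state factorizes into a pump part in $x_+=x_A+x_B$, with $\av{x_+}=0$, and an arbitrary phase-matching part in $x_-=x_A-x_B$, with $\av{x_-^2}$ finite~\cite{walborn}. The momentum conjugate to $x_+$ is $p_+=(p_A+p_B)/2$, and Eq.~(\ref{nu}) gives
\begin{equation}
\nu\le M^2\sqrt{1+\av{x_-^2}/\av{x_+^2}},
\end{equation}
where $M^2=2\Delta x_+\Delta p_+/\hbar$ is the beam-quality factor of the pump at its waist. For an ideal Gaussian pump, Eq.~(\ref{fid}) yields
\begin{equation}
D\le\frac{\av{x_-^2}^{1/2}}{2\sigma_p}.
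\end{equation}
This bound needs no Gaussian approximation to the phase matching. As an illustration, take $\sigma_p=450~\mu$m from Ref.~\cite{bolduc}, and take the ghost-slit width of $19~\mu$m reported there for $\av{x_-^2}^{1/2}$. Then $D\le0.022$ for every slit. With Gaussian singles, Eq.~(\ref{var}) limits any increase of the width to about $4\%$. These figures rely on an ideal pump; for $M^2=1.1$ we obtain only $D\le0.23$.

A change of pump mode alone is enough to produce broadening. With a first-order Hermite--Gauss pump, Eq.~(\ref{gauss}) is multiplied by $x_+$. For $\sigma_p\gg d,\sigma_q$, the state near the slit is proportional to $(2x_A+r)e^{-r^2/4\sigma_q^2}$, where $r=x_B-x_A$. Its two terms are the first two Hermite--Gauss modes in $r$, and they have no cross term in $\av{p^2}$. Averaged over the slit, their weights are $d^2/3$ and $\sigma_q^2$. Their momentum variances are one and three times the singles variance $\hbar^2/4\sigma_q^2$. Hence
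\begin{equation}\label{hg}
\frac{\Delta(p_B|\text{slit})^2}{\Delta p_B^2}=\frac{d^2+9\sigma_q^2}{d^2+3\sigma_q^2}.
\end{equation}
For the values $d=10~\mu$m and $\sigma_q=9.2~\mu$m of Ref.~\cite{bolduc}, this model predicts a coincidence beam $1.56$ times as wide as the singles. The ratio rises to $\sqrt3$ as the slit closes.

\section{Discussion}
The null result of Ref.~\cite{bolduc} reflects a property of the source. At $\nu=1$, the momentum of $B$ leaves $A$ with the same Gaussian position distribution in every case, so the slit cannot favour any value of that momentum. Equations~(\ref{fid}) and (\ref{broad}) give the exact limits on how this conclusion can fail as $\nu$ grows. They are related to stability estimates for the Heisenberg inequality~\cite{mccurdy}. Those estimates control a state in norm, whereas here the conditioning event has a probability that tends to zero.

The threshold has a simple origin. A finite momentum spread allows only a bounded density at the slit, averaged over the singles. A rare momentum of $B$ can then dominate the coincidences only if the rest of beam $A$ avoids the slit. That requires a node, and the lowest state with a node has three times the minimum uncertainty product.

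Equations~(\ref{popper}) and (\ref{hg}) show that causality does not forbid a coincidence beam wider than the singles. The singles are unchanged in both examples. In the first, the slit selects a fraction $\eta\propto d^3$ of the pairs, drawn from ever further out in the singles distribution, and $\eta q\le m$ holds throughout.

Our results have definite limits. A large $\nu$ permits broadening but does not force it. An off-centre slit is covered, but the offset enlarges $w$ and weakens the bounds. The proofs do not apply to a circular pinhole, or to a detector that selects among the transmitted modes. We have not proposed an optical source for the state (\ref{ex}), and Eq.~(\ref{hg}) is a prediction that remains to be tested.

\section{Conclusions}
We have determined, for arbitrary sources and slit widths, the least uncertainty product $w\,\Delta(p_A|p_B)$ that is compatible with given singles and coincidence distributions in Popper's experiment. At the value $\hbar/2$ the two distributions coincide. Below $3\hbar/2$ the broadening is bounded, with an optimal constant that we have found explicitly. Arbitrarily little above $3\hbar/2$, there are sources for which the partner diffracts inversely with the slit width.

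\appendix
\section{The function $e(a)$}
Let $E(g)$ be the minimum of $Q[u]+g\,u(0)^2$ over normalized $u$. It is the ground-state energy of $-\partial_x^2+x^2+g\delta(x)$, whose solution is known~\cite{busch,viana}. The ground state $u_g$ is positive and proportional to the parabolic cylinder function $\mathcal D_{(E-1)/2}(\sqrt2|x|)$. The condition $2u'(0^+)=g\,u(0)$ shows that $E(g)$ is the unique root $E<3$ of Eq.~(\ref{g}).

As a minimum of affine functions, $E(g)$ is concave. It is also analytic and not affine, so $E'(g)=u_g(0)^2$ is strictly decreasing. We have $E\to3$ as $g\to\infty$, and Eq.~(\ref{g}) gives $E\simeq-g^2/4$ as $g\to-\infty$. Thus $E'$ takes each positive value exactly once. Every normalized $u$ with $u(0)^2=a$ obeys $Q[u]\ge E(g)-ga$, with equality for $u_g$ when $E'(g)=a$. This proves Eq.~(\ref{param}), and also
\begin{equation}
e(a)=\sup_g\,[E(g)-ga],\qquad e'(a)=-g .
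\end{equation}
If $u(0)=0$, each half of $u$ extends to an odd function, so that
\begin{equation}\label{node}
Q[u]\ge3\int u^2dx .
\end{equation}
Equality requires $u$ to be a multiple of $xe^{-x^2/2}$ on each half-line. It follows that $e$ is convex and continuous on $[0,\infty)$, with $e(0)=3$ and $e'(0^+)=-\infty$. Its minimum occurs at $g=0$.

We also have
\begin{equation}\label{growth}
a^2\le e(a)\le a^2+3 .
\end{equation}
The lower bound follows from $u(0)^2\le\int|uu'|\,dx$. For $a\le a_*$ the upper bound follows from $e\le3$. For $a>a_*$ it follows from the trial function $\sqrt a\,e^{-a|x|}$, whose energy is $a^2+1/(2a^2)$.

If $\av{L^2}_s<\infty$, Eq.~(\ref{growth}) shows that $\av{e(bL)}_s$ is finite, continuous in $b$, and at least $b^2$. At $b=0$ it equals 3, and its slope is $-\infty$ by monotone convergence. The minimum in Eq.~(\ref{main}) is therefore attained at some $b>0$.

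Finally, we show that \emph{$e(a)-a^2$ is convex}. For an even, positive, normalized $u$, introduce the quantile variable $t=2\int_0^xu^2dx'$ and set $I(t)=u(x)^2$. Then $I(0)=a$, $I(1)=0$, and $x(t)=\int_0^tdt'/(2I)$. Moreover, $\int u'^{\,2}dx=\int_0^1\dot I^2dt$ and $\int_0^1\dot I\,dt=-a$. Hence
\begin{equation}
Q[u]-a^2=\int_0^1[\dot I+I(0)]^2dt+\int_0^1\Big(\int_0^t\frac{dt'}{2I}\Big)^2dt .
\end{equation}
Both terms are convex in $I$. Take a convex combination of the profiles $I$ of the minimizers for $a_1,a_2>0$. It defines an even normalized function through $u(\pm x(t))=\sqrt{I(t)}$, extended by zero if $x(1)$ is finite. Its density at the origin is the same combination of $a_1$ and $a_2$. Using it as a trial function proves the convexity, which extends to $a=0$ by continuity.

\section{Slits of finite width}
Here we prove Eq.~(\ref{slit}). Replacing $u$ by $\{[u(x)^2+u(-x)^2]/2\}^{1/2}$ leaves the right-hand side unchanged and does not increase $Q$. We may thus take $u$ even and nonnegative. Set
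\begin{equation}
v=u\,e^{x^2/2},\qquad d\mu=\frac2{\sqrt\pi}e^{-x^2}dx\quad(x\ge0).
\end{equation}
Then $\mu$ is a probability measure. Using $Q[u]-1=\int(u'+xu)^2dx$, we find
\begin{equation}\label{ground}
\int v^2d\mu=a_*,\qquad Q[u]=1+\sqrt\pi\int v'^{\,2}d\mu .
\end{equation}
For a hard slit of half-width $y$, the argument of $e$ in Eq.~(\ref{slit}) is
\begin{equation}
A(y)=\frac1{\mu[0,y]}\int_0^yv^2d\mu .
\end{equation}
This function is continuous on $[0,\infty]$, with $A(0)=v(0)^2$ and $A(\infty)=a_*$. The level sets of a general $T$ are centred intervals, so its argument is a weighted average of values of $A$. Since $e$ is convex, it suffices to prove $Q[u]\ge e(A(y_1))$ for each $y_1$.

If $A(y_1)=a_*$, this is the inequality $Q\ge1$. If $A(y_1)>a_*$, let $y$ maximize $A$; if $A(y_1)<a_*$, let $y$ minimize it. In either case $y$ is finite, and $e(A(y))\ge e(A(y_1))$ because $e$ is monotone on each side of $a_*$. Furthermore, either $y=0$ or $A'(y)=0$, and both imply
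\begin{equation}\label{match}
v(y)^2=A(y).
\end{equation}

We now build a function that has the density $A(y)$ at the origin and no more energy than $u$. Let $\beta=\mu[y,\infty)$, and define $\theta(x)\ge x$ by $\mu[\theta(x),\infty)=\beta\,\mu[x,\infty)$. This map carries $\mu$ to the normalized restriction of $\mu$ to $[y,\infty)$, and $\theta(0)=y$. Logarithmic differentiation gives
\begin{equation}
\theta'(x)=\frac{R(\theta(x))}{R(x)},\qquad R(x)=\int_0^\infty e^{-2xt-t^2}dt .
\end{equation}
Since $R$ decreases, $\theta'\le1$. This is an elementary case of Caffarelli's contraction theorem~\cite{caffarelli}. Define
\begin{equation}
\tilde v(x)=\big[(1-\beta)A(y)+\beta\,v(\theta(x))^2\big]^{1/2}.
\end{equation}
Then $\int\tilde v^2d\mu=\int_0^yv^2d\mu+\int_y^\infty v^2d\mu=a_*$, and Eq.~(\ref{match}) gives $\tilde v(0)^2=A(y)$. Also $|\tilde v'|\le\sqrt\beta\,|v'(\theta)|$, so that
\begin{equation}
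\int\tilde v'^{\,2}d\mu\le\int_y^\infty v'^{\,2}d\mu .
\end{equation}
By Eq.~(\ref{ground}), the function $\tilde u=\tilde v(|x|)e^{-x^2/2}$ is normalized and obeys $Q[\tilde u]\le Q[u]$. Therefore
\begin{equation}
Q[u]\ge Q[\tilde u]\ge e(A(y))\ge e(A(y_1)),
\end{equation}
which completes the proof.

\section{Fidelity and broadening}
To prove $N\ge3-2F$, take the functions $u_p$ of Eq.~(\ref{opt}), for which $u_p(0)=\sqrt{bL}$ and $\av{Q[u_p]}_s=N$. Define
\begin{equation}
\bar u=\av{\sqrt L\,u_p}_s,\qquad r_p=u_p-\sqrt L\,\bar u .
\end{equation}
Since $\av{L}_s=1$, we have $r_p(0)=0$ and $\av{\sqrt L\,r_p}_s=0$. The second identity removes the cross terms, leaving
\begin{equation}
1=\|\bar u\|^2+\av{\|r_p\|^2}_s,\qquad N=Q[\bar u]+\av{Q[r_p]}_s .
\end{equation}
Using $Q[\bar u]\ge\|\bar u\|^2$, and Eq.~(\ref{node}) for $r_p$, we obtain $N\ge3-2\|\bar u\|^2$. The triangle inequality gives $\|\bar u\|\le\av{\sqrt L}_s=\sqrt F$, as required.

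To prove Eq.~(\ref{chi}), apply Jensen's inequality to the convex function $e(a)-a^2$:
\begin{equation}
\nu\ge\av{e(bL)}_s\ge b^2\av{L^2}_s+e(b)-b^2 .
\end{equation}
Solving for $\av{L^2}_s$ gives the bound. For $1\le\nu<3$, the ratio $[\nu-e(a)]/a^2$ is nonnegative at $a_*$, and tends to $-\infty$ as $a\to0$ and to $-1$ as $a\to\infty$. It therefore has a maximum, at which $ga=2(\nu-e)$. Its value there is $g/(2a)$, so $g\ge0$. Substituting Eq.~(\ref{param}) gives Eq.~(\ref{Gparam}). The parametrization is one-to-one, because $E-gE'/2$ has derivative $(E'-gE'')/2>0$ for $g\ge0$.

To show optimality for $1<\nu<3$, let $a_1$ be the maximizer and choose $0<\delta<\nu-e(a_1)$. Let $a(p)=a_1$ on a set of singles probability $1-\epsilon$, and $a(p)=\sqrt{\delta/\epsilon}$ on the rest. Put $L=a/\av{a}_s$. As $\epsilon\to0$, Eq.~(\ref{growth}) gives
\begin{equation}
\av{e(a)}_s\to e(a_1)+\delta<\nu,\qquad\av{L^2}_s\to1+\delta/a_1^2 .
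\end{equation}
For small $\epsilon$, the state (\ref{opt}) thus realizes this $L$ with a parameter below $\nu$. Letting $\delta$ approach $\nu-e(a_1)$ makes $\av{L^2}_s$ approach $G^2$.

We are still free to choose $m$. Take it even and supported in narrow intervals around $\pm p_0L$, for each of the two values of $L$. As the intervals shrink, $\av{|p|}_c\to p_0\av{L^2}_s$ and $\Delta p_B\to p_0\av{L^2}_s^{1/2}$. Their ratio approaches $G$. Because $m$ has compact support, these moments are also approached by slits of finite width. For $\nu=1$ the same construction applies with $L=1$.

Alternatively, concentrate the weight $1-\epsilon$ near $p=0$ and the weight $\epsilon$ near $\pm p_0$. As the intervals shrink, the ratio of the coincidence and singles variances tends to $\sqrt{\delta/\epsilon}/\av{a}_s$. This diverges as $\epsilon\to0$, so no bound on that ratio exists for any $\nu>1$.

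\end{document}
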